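\documentclass[11pt, a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\dv}{\mathbf{dim}\,}

\title[Property (S) and cell decompositions for quiver Grassmannians]{Short proofs of property (S) and of cell decompositions for quiver Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

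\begin{document}

\begin{abstract}
We give simpler proofs of two theorems of Cerulli Irelli, Esposito, Franzen and Reineke. The first says that a quiver Grassmannian of a rigid representation is irreducible, has property (S), and has its Chow ring generated by tautological classes. We deduce all of this from one description of its bundle of adapted bases. The second says that the quiver Grassmannians of indecomposable representations of finite or affine type admit cellular decompositions. We prove it for all types together, by reduction to preprojective representations of defect $-1$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Varieties of subobjects often carry the numerical invariants of representation theory in their topology. For a quiver representation $M$, the basic such varieties are the quiver Grassmannians $\Gr_\ee(M)$, whose points are the subrepresentations of dimension vector $\ee$. Caldero and Chapoton \cite{CC} expressed cluster variables through their Euler characteristics. For rigid $M$, that is when $\Ext^1(M,M)=0$, Nakajima \cite{Na} and Qin \cite{Qin} proved that their odd cohomology vanishes. Cerulli Irelli, Esposito, Franzen and Reineke \cite{CEFR} then obtained two finer structure theorems. The purpose of this paper is to simplify the proofs of both.

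A smooth projective complex variety $X$ has \emph{property (S)}, in the sense of \cite{DLP}, if
\begin{enumerate}
\item every numerically trivial class in the Chow ring $A^*(X)$ is zero,
\item $H^*(X,\ZZ)$ is concentrated in even degrees, and
\item all cycle maps $A^i(X)\to H^{2i}(X,\ZZ)$ are bijective.
\end{enumerate}
We write $\UU_i$ for the tautological bundle on $\Gr_\ee(M)$ whose fiber at $U$ is $U_i$.

\begin{thm}[\cite{CEFR}]\label{t:S}
Let $M$ be a rigid representation of a finite quiver over an algebraically closed field $K$, and let $X=\Gr_\ee(M)$ be non-empty. Then $X$ is smooth and irreducible, and the ring $A^*(X)$ is generated by the Chern classes of the bundles $\UU_i$. If $K=\CC$, then $X$ has property (S).
\end{thm}

The proof in \cite{CEFR} starts from the smoothness and the dimension of $X$, known from \cite{CR}. It constructs a bundle of quiver homomorphisms on $X\times X$, identifies the diagonal with the zero scheme of a regular section, and expands the top Chern class by a formula of Lascoux. Irreducibility, for which see also \cite{Wo}, has a separate proof based on the open orbit of $M$. Maksimau \cite{Ma} extended the decomposition of the diagonal to flags.

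We replace these steps by one observation. The variety of bases of $M$ adapted to a point of $X$ is open in a vector bundle over an open subset of a vector space, while choosing such bases only kills the Chern classes of the $\UU_i$ in the Chow ring. This gives smoothness, irreducibility and the generators. It also shows that \emph{every} class on $X\times X$ is a sum of exterior products, so the diagonal never has to be computed. The effect of frame bundles on Chow rings goes back to Grothendieck \cite{Gro}, and K\"unneth properties of Chow groups are used in a similar way in \cite{To, CL}. The final formal step from the diagonal to property (S) is that of Ellingsrud and Str{\o}mme \cite{ES}, as in \cite{CEFR}. We include it.

A \emph{cellular decomposition} of a variety is a partition into locally closed subsets $C_1,\dots,C_m$, each isomorphic to an affine space, such that all the unions $C_1\cup\dots\cup C_k$ are closed. A representation has \emph{property (C)} if each of its quiver Grassmannians has such a decomposition.

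\begin{thm}[\cite{CEFR}]\label{t:C}
Every representation of a Dynkin quiver, and every indecomposable representation of an affine quiver, has property (C).
\end{thm}

The main difficulty lies with the preprojective representations. In \cite{CEFR} they are treated through special sectional morphisms, whose kernels and cokernels are found by inspecting Auslander--Reiten quivers. That method fails in type $\tilde E_8$. This type, and the highest root of $E_8$, require further arguments based on Bongartz's tables of starting functions. Zhou's extension to flags \cite{Zh} also proceeds by a case analysis.

Our argument is the same in all types. Call an indecomposable preprojective of defect $-1$ a \emph{line}. In a tube of sufficiently large period, the simple regular representations have dimension at most one outside a single vertex, so their quiver Grassmannians are ordinary Grassmannians. Filtering a line by them gives its cellular decomposition (Section~\ref{s:lines}), and the Dynkin case follows (Section~\ref{s:dynkin}). From any remaining indecomposable preprojective we successively factor out lines $L,\tau^-L,\tau^{-2}L,\dots$ until a line is left (Section~\ref{s:affine}). The only type-dependent data we use are the minimal imaginary root and the periods of the tubes.

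We keep from \cite{CEFR} the reduction along one-dimensional extension spaces, the removal of a vertex of dimension one, and in essence the treatment of regular representations. All three are proved below. Representations of defect $-1$ already serve as building blocks in type $\tilde D_n$ in the work of Lorscheid and Weist \cite{LW}, and in type $\tilde E_8$ in \cite{CEFR}, where the tube of period five appears. We do not revisit the applications in \cite{CEFR} to point counting and cluster algebras.

\section{Generalities}

\subsection{Representations of quivers}
We use only textbook representation theory, for which we refer to \cite{ASS, CB, DR}. Quivers are finite, and representations are finite-dimensional over an algebraically closed field $K$. Varieties carry their reduced structure. We put $[M,N]=\dim\Hom(M,N)$ and $[M,N]^1=\dim\Ext^1(M,N)$. A \emph{brick} is a representation with $[M,M]=1$.

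The linear map
\begin{equation}\label{e:ringel}
\bigoplus_{i}\Hom_K(M_i,N_i)\longrightarrow\bigoplus_{\alpha:i\to j}\Hom_K(M_i,N_j),\qquad (f_i)\longmapsto (f_jM_\alpha-N_\alpha f_i)
\end{equation}
has kernel $\Hom(M,N)$ and cokernel $\Ext^1(M,N)$. Hence $\Ext^1$ is right exact in each variable, and the Euler form $\langle M,N\rangle=[M,N]-[M,N]^1$ is a bilinear function of the dimension vectors $\dv M$ and $\dv N$. Let $q$ be its quadratic form. A rigid representation has an open orbit under base change in the vector space of all representations of its dimension vector.

For an acyclic quiver, $P_i$ and $S_i$ denote the indecomposable projective and the simple at a vertex $i$, and $\tau,\tau^-$ denote the Auslander--Reiten translations. With $D$ the $K$-dual, we have
\begin{equation}\label{e:AR}
\Ext^1(M,N)\cong D\Hom(N,\tau M)\cong D\Hom(\tau^-N,M).
\end{equation}
The indecomposables of a Dynkin quiver satisfy $q=1$, and they can be numbered so that $\Ext^1(M(k),M(l))=0$ for $k\le l$.

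\subsection{Affine quivers}\label{s:facts}
Let $Q$ be a connected acyclic affine quiver. We use the following standard facts.

\begin{itemize}
\item[(A1)] The form $q$ is positive semidefinite, and its integral zeros are the multiples of the minimal positive imaginary root $\delta$. Indecomposables satisfy $q\le1$. We fix a vertex $o$ with $\delta_o=1$. Deleting it leaves a Dynkin quiver.

\item[(A2)] Define the \emph{rank} as minus the defect: $\rk M=\langle \dv M,\delta\rangle=-\langle\delta,\dv M\rangle$. An indecomposable is preprojective, regular or preinjective according as its rank is positive, zero or negative. The indecomposable preprojectives are the $Y=\tau^{-k}P_i$ with $k\ge0$. Such a $Y$ is a brick of rank $\delta_i$. It satisfies $[\tau^{-m}Y,Y]=0$ for $m>0$, and $[R,Y]=[Y,R]^1=0$ for $R$ regular. Subrepresentations of preprojectives are preprojective. On preprojectives, $\tau^-$ is fully faithful and acts linearly on dimension vectors.

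\item[(A3)] The regular representations form an exact abelian subcategory, on which $\tau$ is an equivalence. It is a direct sum of \emph{tubes}. The simple objects of a tube form one $\tau$-orbit, whose length $p$ is the \emph{period}, and their dimension vectors add up to $\delta$. Their proper subrepresentations are preprojective. Every indecomposable $R$ in the tube satisfies $\tau^pR\cong R$ and is uniserial as a regular representation, with factors $T,\tau^-T,\tau^{-2}T,\dots$ from the regular socle $T$ upwards. All socles and lengths occur.

\item[(A4)] The number $h=\max_i\delta_i$ and the periods are as follows.
\[
\begin{array}{c|ccccc}
\text{type}&\tilde A_n&\tilde D_n&\tilde E_6&\tilde E_7&\tilde E_8\\\hline
h&1&2&3&4&6\\
\text{periods}>1&\text{not needed}&2,2,n-2&2,3,3&2,3,4&2,3,5
\end{array}
\]
If $h>1$, then $Q$ is a tree, $o$ is a leaf, and the path from $o$ to the nearest branch vertex has $h$ vertices. In type $\tilde E$, only the branch vertex has $\delta_i=h$.
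\end{itemize}

\subsection{Adapted pavings}
Put $\Gr(M)=\coprod_\ee\Gr_\ee(M)$. From here to the end of Section~\ref{s:glue}, the quiver is acyclic.

\begin{definition}
A \emph{paving} of $M$ is a cellular decomposition of $\Gr(M)$. It is \emph{adapted} to a subrepresentation $N\subseteq M$ if $\dv(U\cap N)$ is constant as $U$ runs over any one cell.
\end{definition}

Thus property (C) means that a paving exists. Every paving is adapted to $0$ and to $M$. For a paving adapted to $N$, the sets $\{U\mid U\subseteq N\}$ and $\{U\mid U\supseteq N\}$ are unions of cells.

We call $M$ \emph{almost thin} if $\dim M_i\le1$ for all vertices $i$ except at most one.

\begin{lem}\label{l:thin}
An almost thin representation $M$ has a paving adapted to any given $N\subseteq M$.
\end{lem}

\begin{proof}
Let $\dim M_i\le1$ for $i\ne v$. For $U\in\Gr_\ee(M)$, the spaces $U_i$ with $i\neq v$ are determined by $\ee$. The arrows at $v$ then impose conditions $A\subseteq U_v\subseteq B$, with $A$ and $B$ fixed. So $\Gr_\ee(M)$ is empty or is a Grassmannian of subspaces of $B/A$. Take its Schubert cells for a complete flag passing through the image of $N_v\cap B$.
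\end{proof}

\section{Pavings induced by short exact sequences}\label{s:glue}

The following is the form of the reduction theorems of \cite[Section~3]{CEFR} that we need. The map $\Psi$ in its proof goes back to \cite{CC}.

\begin{lem}\label{l:glue}
Let $0\to X\to Y\to S\to0$ be an exact sequence whose class $\xi$ spans $\Ext^1(S,X)$, and let pavings of $X$ and $S$ be given. If $\xi\ne0$, assume that they are adapted to $\ker a$ and $\im b$ respectively, where
\[
a:X\to\tau S,\qquad b:\tau^-X\to S
\]
are the non-zero morphisms, unique up to scalars by \eqref{e:AR}. Then $Y$ has a paving which is adapted to every $N\subseteq X$ to which the paving of $X$ is adapted, in particular to $X$.
\end{lem}

\begin{proof}
For $U\in\Gr(Y)$ let $\Psi(U)=(U',U'')$, where $U'=U\cap X$ and $U''$ is the image of $U$ in $S$. Choose linear splittings $Y_i=X_i\oplus S_i$, and let $z_\alpha:S_i\to X_j$ be the off-diagonal block of $Y_\alpha$ for $\alpha:i\to j$. (In this proof $S_i$ is the space of $S$ at $i$.) The graded subspaces of $Y$ with given intersection $U'$ and image $U''$ are the graphs of tuples of linear maps $f_i:U''_i\to X_i/U'_i$. As $(U',U'')$ varies, these graphs form the total space of a vector bundle. A graph is a subrepresentation exactly when
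\begin{equation}\label{e:system}
f_jS_\alpha-X_\alpha f_i=z_\alpha\quad\text{in }\Hom_K(U_i'',X_j/U'_j)\quad\text{for all }\alpha:i\to j.
\end{equation}
By \eqref{e:ringel}, the linear part of this system has cokernel $E=\Ext^1(U'',X/U')$. The right-hand side represents the image of $\xi$ under the surjection $\Ext^1(S,X)\to E$, and so it spans $E$. Therefore \eqref{e:system} has no solution if $E\ne0$, and has surjective linear part if $E=0$.

We claim that, for cells $C'\subseteq\Gr(X)$ and $C''\subseteq\Gr(S)$, the same alternative holds on all of $C'\times C''$. This is clear if $\xi=0$. Otherwise, by right exactness, $E$ is the quotient of the one-dimensional space $\Ext^1(S,X)$ by the images of $\Ext^1(S,U')$ and $\Ext^1(S/U'',X)$. Hence $E\ne0$ if and only if both $\Ext^1(S,X/U')$ and $\Ext^1(U'',X)$ are non-zero. By \eqref{e:AR}, this means $U'\subseteq\ker a$ and $U''\supseteq\im b$. The claim follows from the hypothesis on the pavings.

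Consequently $\Psi^{-1}(C'\times C'')$ is empty or is a torsor under a vector bundle on the affine space $C'\times C''$. Such a torsor has a section, and vector bundles on affine spaces are trivial by the Quillen--Suslin theorem \cite{Qu}. So each non-empty $\Psi^{-1}(C'\times C'')$ is an affine space. Order these sets by decreasing total dimension of $U'$, and then lexicographically in $(C',C'')$. Initial unions are closed, because $\dim(U\cap X)$ is upper semicontinuous and $\Psi$ is a morphism on each of its level sets. Finally, $U\cap N=U'\cap N$ for $N\subseteq X$.
\end{proof}

\section{Proof of Theorem~\ref{t:S}}\label{s:S}

This section uses only the map \eqref{e:ringel}, the openness of rigid orbits, and basic properties of Chow groups.

Let $M$ be rigid and $X=\Gr_\ee(M)\neq\emptyset$. Identify $M_i$ with $K^{d_i}$, and let $K^{e_i}\subseteq K^{d_i}$ be the span of the first $e_i$ basis vectors. The variety of \emph{adapted bases} is
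\[
F=\Big\{g\in\prod_i\GL_{d_i}(K)\ \Big|\ (g_iK^{e_i})_i\text{ is a subrepresentation of }M\Big\}.
\]
It maps to $X$ by $g\mapsto(g_iK^{e_i})_i$.

\begin{lem}\label{l:frames}
The variety $F$ is open in a vector bundle over an open subset of a vector space.
\end{lem}

\begin{proof}
Let $W$ be the vector space of representations on $(K^{d_i})_i$ that preserve $(K^{e_i})_i$. Since $M$ is rigid, $W^\circ=\{N\in W\mid N\cong M\}$ is open in $W$. For $N\in W^\circ$, the spaces $\Hom(N,M)$ are the kernels of a family of linear maps \eqref{e:ringel}, and they have constant dimension $[M,M]$. So they form a vector bundle on $W^\circ$. Its open subset of pairs $(N,g)$ with $g:N\to M$ invertible is isomorphic to $F$, via $g\mapsto(g^{-1}Mg,g)$.
\end{proof}

\begin{lem}\label{l:chow}
Let $V$ be a vector bundle on a smooth variety $B$, and let $V'\subset V$ be a trivial subbundle of corank $j>0$. Then pull-back induces an isomorphism $A^*(B)/(c_j(V))\cong A^*(V\setminus V')$.
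\end{lem}

\begin{proof}
Consider the localization sequence $A^{*-j}(V')\to A^*(V)\to A^*(V\setminus V')\to0$. Pull-back identifies the Chow rings of $V'$ and $V$ with $A^*(B)$. Since $V'$ is the preimage of the zero section of $V/V'$, the first map becomes multiplication by $c_j(V/V')=c_j(V)$. See \cite[Prop.~1.7, Prop.~1.8, Th.~3.3, Ex.~3.3.2]{Fu}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:S}]
A point of $F$ over $U\in X$ is obtained by choosing the columns of each $g_i$ one at a time, the first $e_i$ in $U_i$ and the others in $M_i$. So $F\to X$ is a tower of projections $V\setminus V'\to B$. At each stage, $V$ is either the pull-back of some $\UU_i$ or the trivial bundle with fiber $M_i$, and $V'$ is the trivial subbundle spanned by the columns of $g_i$ already chosen. In particular $F\to X$ is smooth and surjective. By Lemma~\ref{l:frames}, $F$ is smooth and irreducible, and hence so is $X$.

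Let $Z$ be a smooth variety, and let $p_1,p_2$ be the projections of $X\times Z$. Let $I\subseteq A^*(X\times Z)$ be the ideal generated by the classes $p_1^*c_j(\UU_i)$ with $j>0$. Applying Lemma~\ref{l:chow} along the tower $F\times Z\to X\times Z$ gives
\[
A^*(X\times Z)/I\cong A^*(F\times Z).
\]
Pull-back to a vector bundle and restriction to an open subset are surjective on Chow rings. So $A^*(Z)\to A^*(F\times Z)$ is surjective by Lemma~\ref{l:frames}, which means that
\[
A^*(X\times Z)=p_2^*A^*(Z)+I.
\]
By induction on the degree, the classes $p_1^*c_j(\UU_i)$ generate $A^*(X\times Z)$ as an algebra over $A^*(Z)$. Taking $Z$ to be a point, we obtain the generators of $A^*(X)$.

Now let $K=\CC$ and take $Z=X$. The class of the diagonal, like any other class, is then a finite sum $[\Delta]=\sum_\lambda p_1^*\alpha_\lambda\cdot p_2^*\beta_\lambda$ with $\alpha_\lambda,\beta_\lambda\in A^*(X)$. We conclude as in \cite{ES}. For $\gamma\in A^*(X)$, the projection formula gives
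\begin{equation}\label{e:diag}
\gamma=p_{1*}\big([\Delta]\cdot p_2^*\gamma\big)=\sum_\lambda\Big(\int_X\beta_\lambda\,\gamma\Big)\alpha_\lambda .
\end{equation}
Thus a numerically trivial class is zero. A class in the kernel of the cycle map is numerically trivial, so the cycle map is injective. Formula \eqref{e:diag} holds equally for $\gamma\in H^*(X,\ZZ)$, with $\alpha_\lambda$ and $\beta_\lambda$ replaced by their cohomology classes. Hence the classes of the $\alpha_\lambda$ span $H^*(X,\ZZ)$ over $\ZZ$. So the cycle map is surjective and the odd cohomology vanishes.
\end{proof}

\section{Preprojective representations of rank one}\label{s:lines}

Let $Q$ be as in Section~\ref{s:facts}.

\begin{definition}
A \emph{line} is a preprojective representation of rank one. A tube is \emph{large} if its period $p$ satisfies $2p>h$.
\end{definition}

Lines are indecomposable by (A2). The name refers to the line bundles on the weighted projective lines of Geigle and Lenzing \cite{GL}.

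By (A4), large tubes exist. Their periods satisfy $p\ge h$ in types $\tilde A$ and $\tilde D$, and $p\ge h-1$ in type $\tilde E$. So for a large tube we have $\delta_i\le p$ at all vertices except at most one.

\begin{lem}\label{l:large}
A simple object $T$ of a large tube is almost thin.
\end{lem}

\begin{proof}
Suppose that $\delta_i\le p$ and $\dim T_i\ge2$. The $p$ numbers $\dim(\tau^mT)_i$, for $0\le m<p$, add up to $\delta_i$. Hence $(\tau^mT)_i=0$ for some $m>0$. Let $R$ be the indecomposable regular representation with factors $\tau^{m-1}T,\dots,\tau T,T$. By \eqref{e:AR},
\[
\langle P_i,R\rangle+\langle R,P_i\rangle=\dim R_i-\dim(\tau R)_i=\dim T_i-\dim(\tau^mT)_i\ge2 .
\]
So $q(\dv P_i-\dv R)\le0$, and $\dv P_i-\dv R$ is a multiple of $\delta$ by (A1). This is impossible, since its rank is $\delta_i\neq0$.
\end{proof}

\begin{lem}\label{l:lines}
Let $L$ be a line.
\begin{enumerate}
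\item A non-zero morphism from $L$ to a preprojective is injective.
\item Each tube has exactly one simple object $T$ with $[L,T]\ne0$, and then $[L,T]=1$.
\item For such $T$, a non-zero morphism $L\to T$ is either injective, or surjective with a line as kernel.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The image has positive rank. So the kernel is preprojective of rank at most zero, and it vanishes.

(2) The numbers $[L,T]=\langle L,T\rangle$ add up to $\rk L=1$ as $T$ runs over the simple objects of the tube.

(3) If the map is not surjective, its image is preprojective and (1) applies. If it is surjective, its kernel is preprojective of rank one.
\end{proof}

\begin{prop}\label{p:lines}
Let $L$ be a line, and let $N\subseteq L$ be such that $L/N$ is zero or lies in a large tube. Then $L$ has a paving adapted to $N$. In particular, every line has property (C).
\end{prop}

\begin{proof}
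Fix a large tube containing $L/N$. For any line $L'$, let $\sigma L'$ be the kernel of a non-zero morphism from $L'$ to a simple object of this tube. By Lemma~\ref{l:lines}, it is well defined and is zero or a line. Put $\sigma0=0$. The preimages in $L$ of a regular composition series of $L/N$ are $L,\sigma L,\sigma^2L,\dots$, so $N=\sigma^mL$ for some $m\ge0$.

We show, by induction on $\dim L$, that every line $L$ has a paving adapted to all the $\sigma^mL$. If $\sigma L=0$, then $L$ is almost thin by Lemma~\ref{l:large}, and Lemma~\ref{l:thin} applies. Otherwise there is a non-split exact sequence
\[
0\to\sigma L\to L\to T\to0
\]
with $T$ simple in the tube. The number $[T,\sigma L]^1=[\sigma L,\tau T]$ is non-zero, hence equal to $1$ by Lemma~\ref{l:lines}(2). The kernel of $a:\sigma L\to\tau T$ is $\sigma^2L$. By induction, $\sigma L$ has a paving adapted to all $\sigma^mL$ with $m\geq1$. By Lemmas~\ref{l:large} and~\ref{l:thin}, $T$ has a paving adapted to $\im b$. Lemma~\ref{l:glue} completes the induction.
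\end{proof}

\section{Proof of Theorem~\ref{t:C}: Dynkin quivers}\label{s:dynkin}

The following observation is taken from \cite[Section~5]{CEFR}.

\begin{lem}\label{l:one}
If $\dim M_i=1$, then each non-empty $\Gr_\ee(M)$ is isomorphic to a quiver Grassmannian of a subrepresentation or quotient of $M$ that vanishes at $i$.
\end{lem}

\begin{proof}
Let $M'$ be the largest subrepresentation vanishing at $i$, and let $M''$ be the one generated by $M_i$. If $e_i=0$, the closed embedding $\Gr_\ee(M')\to\Gr_\ee(M)$ is surjective. If $e_i=1$, the closed embedding $\Gr_{\ee-\dv M''}(M/M'')\to\Gr_\ee(M)$ is surjective.
\end{proof}

\begin{prop}\label{p:dynkin}
Every representation $M$ of a Dynkin quiver has a paving.
\end{prop}

\begin{proof}
We use induction on $\dim M$. If $M$ is decomposable, we can write $M=X\oplus S$ with $X,S\ne0$ and $[S,X]^1=0$, and Lemma~\ref{l:glue} applies.

Let $M$ be indecomposable, and replace the quiver by the support of $M$. Extend it to an affine quiver in which the new vertex $o$ is a source. Then $s=\sum_{o\to j}\dim M_j$ is positive, and
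\[
0\le q(\dv M+\dv S_o)=2-s .
\]
If $s=1$, then some $M_j$ is one-dimensional, and we conclude by Lemma~\ref{l:one} and induction. If $s=2$, then $\dv M+\dv S_o$ is a multiple of $\delta$, so that $\rk M=-\rk S_o=\delta_o=1$. Thus $M$ is a line, and Proposition~\ref{p:lines} applies.
\end{proof}

\section{Proof of Theorem~\ref{t:C}: affine quivers}\label{s:affine}

An indecomposable representation of an oriented cycle is uniserial, so its quiver Grassmannians have at most one point. We may therefore take $Q$ as in Section~\ref{s:facts}. Passing to annihilators identifies $\Gr(M)$ with $\Gr(DM)$, and $D$ turns preinjectives into preprojectives of the opposite quiver. Thus Propositions~\ref{p:regular} and~\ref{p:preproj} below finish the proof.

\subsection{Regular representations}

\begin{prop}\label{p:regular}
An indecomposable regular representation $R$ has a paving adapted to its regular socle $T$.
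\end{prop}

\begin{proof}
If $R=T$, then $\dim R_o\le\delta_o=1$, and we apply Lemma~\ref{l:one} and Proposition~\ref{p:dynkin}. Otherwise $S=R/T$ is indecomposable with regular socle $\tau^-T$. Hence $[S,T]^1=[\tau^-T,S]=1$, and the image of $b:\tau^-T\to S$ is the regular socle of $S$. The map $a:T\to\tau S$ is injective, since $T$ is simple regular. Lemma~\ref{l:glue} and induction on the regular length give the result.
\end{proof}

\subsection{Preprojective representations}
Lines have been dealt with, so we assume $h>1$.

\begin{lem}\label{l:gap}
Fix $k\ge0$ and put $L_j=\tau^{-k-j}P_o$ for $j\ge0$. Then $[L_i,L_j]=0$ whenever $0<|i-j|<h$.
\end{lem}

\begin{proof}
By (A2), $[L_i,L_j]=c_{j-i}$ depends only on $j-i$, with $c_0=1$ and $c_m=0$ for $m<0$.

Recall that the almost split sequence starting at a preprojective in the $\tau$-orbit of $P_v$ has one middle summand in the $\tau$-orbit of $P_w$ for each neighbor $w$ of $v$. Along the path described in (A4), we therefore find indecomposable preprojectives $Z_1=L_0,Z_2,\dots,Z_h$ and almost split sequences
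\[
0\to Z_t\to Z_{t+1}\oplus\tau^-Z_{t-1}\to\tau^-Z_t\to0\qquad(1\le t<h),
\]
where $Z_0=0$. They show that $\dv Z_{t+1}-\dv\tau^-Z_t$ is the same for all $0\le t<h$, hence equal to $\dv L_0$. So $\dv Z_h=\dv L_0+\dots+\dv L_{h-1}$. By \eqref{e:AR} we have $\langle L_i,L_j\rangle=c_{j-i}-c_{i-j-1}$, and therefore
\[
1\ge q(\dv Z_h)=\sum_{m=0}^{h-1}(h-m)c_m-\sum_{m=0}^{h-1}(h-m-1)c_m=c_0+c_1+\dots+c_{h-1}.
\]
It follows that $c_1=\dots=c_{h-1}=0$.
\end{proof}

\begin{prop}\label{p:preproj}
Every indecomposable preprojective representation $Y$ has a paving.
\end{prop}

\begin{proof}
By Proposition~\ref{p:dynkin} we may assume $Y_o\ne0$. Since $\Hom(\tau^{-k}P_o,Y)\cong(\tau^kY)_o$ vanishes for large $k$, there is a largest $k\ge0$ for which it is non-zero. Consider the lines $L_j=\tau^{-k-j}P_o$, and let $r=\rk Y$, so that $1\le r\le h$.

\emph{Step 1: factoring out lines.} Starting from $Y_0=Y$, we construct exact sequences
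\begin{equation}\label{e:peel}
0\to L_t\to Y_t\to Y_{t+1}\to0\qquad(0\le t<r)
\end{equation}
such that every non-zero $Y_t$, for $0\le t\le r$, is a brick with $[L_t,Y_t]\ne0$ and
\begin{equation}\label{e:pattern}
[L_j,Y_t]=\begin{cases}1&\text{if }j=t\\0&\text{if }j\ne t\end{cases}\qquad\text{for }1\le j\le h .
\end{equation}
For $t=0$ this holds by the choice of $k$.

Suppose that $Y_t$ has been constructed and $t<r$. It is a brick of rank $r-t>0$, hence preprojective. So $L_t$ embeds into it by Lemma~\ref{l:lines}(1), and we let $Y_{t+1}$ be the cokernel. Assume $Y_{t+1}\ne0$, so that \eqref{e:peel} does not split. Since $[Y_t,L_t]^1=[L_{t+1},Y_t]=0$, both maps
\[
\End(Y_t)\to\Hom(Y_t,Y_{t+1}),\qquad\End(L_t)\to\Ext^1(Y_{t+1},L_t)
\]
are surjective. As $\End(Y_{t+1})$ embeds into $\Hom(Y_t,Y_{t+1})$, the first map shows that $Y_{t+1}$ is a brick. (This argument is attributed to Unger in \cite{CEFR}.) The second shows that
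\begin{equation}\label{e:gen}
[L_{t+1},Y_{t+1}]=[Y_{t+1},L_t]^1=1 .
\end{equation}
Now let $1\le j\le h$ with $j\ne t+1$. By Lemma~\ref{l:gap}, $[L_j,L_t]^1=[L_{t+1},L_j]=0$, so every morphism $L_j\to Y_{t+1}$ lifts to $Y_t$. By \eqref{e:pattern}, the lift is zero, or else $j=t$ and it is a multiple of the inclusion of $L_t$. In both cases the morphism vanishes. This proves \eqref{e:pattern} for $t+1$.

\emph{Step 2: the last quotient.} If $Y_r\ne0$, it is a brick of rank zero, so it lies in a tube, say of period $p$. The number $[L_j,Y_r]=[L_0,\tau^jY_r]$ depends only on $j$ modulo $p$. By \eqref{e:pattern}, in the range $1\le j\le h$ it is non-zero exactly for $j=r$. Hence $r-p\le0$ and $r+p>h$, so $2p>h$ and the tube is large. Whether or not $Y_r$ vanishes, Proposition~\ref{p:lines} now gives a paving of the line $Y_{r-1}$ adapted to $L_{r-1}$.

\emph{Step 3: going back to $Y$.} Let $0\le t\le r-2$, and suppose that $Y_{t+1}$ has a paving adapted to $L_{t+1}$. By \eqref{e:gen}, the class of \eqref{e:peel} spans its extension space. The map $a:L_t\to\tau Y_{t+1}$ is injective by Lemma~\ref{l:lines}(1), and $b$ is the inclusion $L_{t+1}\to Y_{t+1}$. By Proposition~\ref{p:lines}, $L_t$ has a paving. So Lemma~\ref{l:glue} gives a paving of $Y_t$ adapted to $L_t$. By descending induction, $Y_0=Y$ has a paving.
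\end{proof}

\end{document}
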